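\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Av}{Av}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}

\title{Essential sets and the classification of principal permutation classes by tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every pattern $\sigma$ we determine, up to a constant factor, the largest
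tree-width of a $\sigma$-avoiding permutation of length $n$. Exactly five orders
of growth occur: $1$, $\sqrt n$, $n^{2/3}$, $n/\log n$ and $n$. This settles in
particular the five classes left open by Jel\'inek, Opler and Pek\'arek: the order
is $\sqrt n$ for $2143$, $2413$ and $1342$, it is $n^{2/3}$ for $25314$, and it is
$n/\log n$ for $1432$. The upper bounds come from drawings of the incidence graph
of a permutation $\pi$. The crossings of the simplest such drawing are controlled
by Fulton's essential set, and as a consequence every $\pi$ of length $n$ has
tree-width $O(\sqrt{n+|\Ess(\pi)|})$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Deciding whether a permutation contains a given pattern is an NP-complete problem
\cite{BBL}. Ahal and Rabinovich \cite{AR} related its complexity to the
\emph{incidence graph} $G_\pi$ of the pattern $\pi$, in which two entries are
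adjacent when their positions or their values are consecutive. They showed that
$\pi$ can be searched for in a permutation of length $N$ in time
$N^{O(\tw(G_\pi))}$, where $\tw$ denotes tree-width. Berendsohn, Kozma and Marx
\cite{BKM} gave a simpler algorithm, which also counts the occurrences.

This leads to the problem of determining the largest tree-width $\tw_\sigma(n)$ of
a permutation of length $n$ avoiding $\sigma$. The answer is known for patterns of
length three: $\tw_{132}(n)$ is bounded \cite{AR}, while $\tw_{123}(n)$ has order
$\sqrt n$ (see \cite{GV,BKM,JOP3}). For longer patterns the known results are lower
bounds. The estimate $\Omega(n/\log n)$ was obtained for $4321$ in \cite{BKM}, and
it was extended to most patterns by Berendsohn \cite{Be}. Jel\'inek, Opler and
Pek\'arek \cite{JOP1,JOP2,JOP3} developed a general approach based on grid classes.
They proved that $\tw_\sigma(n)=\Omega(\sqrt n)$ for every $\sigma$ of length at
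least four, and that $\tw_\sigma(n)=\Omega(n/\log n)$ unless $\sigma$ is symmetric
to one of
\[
2143,\qquad 2413,\qquad 1342,\qquad 1432,\qquad 25314 .
\]
For many patterns a linear lower bound is also available; see Opler's thesis
\cite{Op}. The five patterns above remained open, and to our knowledge no sublinear
upper bound was known for any of them.

\subsection{Our contribution}

We determine the order of $\tw_\sigma(n)$ for every $\sigma$
(Theorem~\ref{thm:main}). Among the patterns of length at least four, the five open
cases turn out to be exactly those with sublinear growth, and they exhibit three
different orders. As a consequence, patterns of length $k$ taken from any of these
five classes can be counted in time $N^{o(k)}$ (Corollary~\ref{cor:alg}).

Our first step is to show that the essential set of $\pi$, introduced by Fulton
\cite{Fu} in the study of degeneracy loci (see also \cite{EL}), bounds the number of
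crossings in the straight-line drawing of $G_\pi$. This is enough for $2143$ and
$2413$. For $25314$ the same drawing may have many crossings, but it can be cut into
layers in which all the points are close to the unbounded face. For $1342$ and
$1432$ we pass to matchings, which we draw in the plane and on a non-orientable
surface, respectively. Our lower bounds combine the paths of cells of
\cite{JOP1,JOP2}, where staircases and spirals already appear, with the monotone
expanders of Bourgain and Yehudayoff \cite{BY}, which were applied to graph layouts
in \cite{DSW}.

\subsection{Outline}

Section~\ref{sec:prel} collects the notation, the results that we quote and the
statements of our theorems. Section~\ref{sec:ess} is devoted to the essential set.
In Section~\ref{sec:tracks} we prove the lower bounds of order $\sqrt n$ and $n$.
The patterns $1342$, $1432$ and $25314$ are treated in Sections~\ref{sec:1342},
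\ref{sec:1432} and~\ref{sec:25314}, and Section~\ref{sec:class} completes the
classification.

\section{Preliminaries and statement of the main results}\label{sec:prel}

\subsection{Preliminaries and notation}

We identify a permutation $\pi\in S_n$ with the set of \emph{points} $(i,\pi(i))$ of
the Cartesian plane, and we write $x_p,y_p$ for the coordinates of a point $p$. The
class of permutations avoiding $\sigma$ is $\Av(\sigma)$, and
$S_n(\sigma)=S_n\cap\Av(\sigma)$. Direct and skew sums are denoted by $\oplus$ and
$\ominus$, products are compositions, and $w$ is the decreasing permutation of the
length under consideration. Two permutations are \emph{symmetric} if a symmetry of
the square maps one to the other. Logarithms are in base $2$.

The graph $G_\pi$ has the points of $\pi$ as vertices. For $1\le i,j<n$ it has an
edge $V_i$ between the points in positions $i,i+1$, and an edge $H_j$ between the
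points with values $j,j+1$. For $\sigma$ of length at least two, put
\[
\tw_\sigma(n)=\max\{\tw(G_\pi):\ \pi\in S_n(\sigma)\}.
\]
This function depends only on the symmetry class of $\sigma$. It is nondecreasing:
if $\pi$ avoids $\sigma$, so does one of $\pi\oplus1$ and $\pi\ominus1$, and both
their graphs contain $G_\pi$.

Recall that tree-width does not increase when passing to a minor. We will use the
following standard extension of this fact.

\begin{lem}\label{lem:model}
Let $G$ and $G'$ be graphs. Suppose that each vertex $v$ of $G$ is assigned a
nonempty connected set $B_v$ of vertices of $G'$, that $B_u\cup B_v$ is connected
for every edge $uv$ of $G$, and that each vertex of $G'$ lies in at most $c$ of
these sets. Then $\tw(G)+1\le c\,(\tw(G')+1)$.
\end{lem}

\begin{proof}
In a tree-decomposition of $G'$, replace each bag by the set of all $v$ such that
$B_v$ meets it. The result is a tree-decomposition of $G$.
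\end{proof}

\begin{thm}\label{thm:known}
The following hold.
\begin{enumerate}
\item[(a)] \textup{(Robertson--Seymour \cite{RS})} For every set $Z$ of vertices of
a graph $G$ there is a set $X$ of at most $\tw(G)+1$ vertices such that each
component of $G-X$ contains at most $|Z|/2$ vertices of $Z$.
\item[(b)] \textup{(See Dujmovi\'c--Morin--Wood \cite{DMW})} A graph with $N$
vertices that embeds in a surface of Euler genus $g$ has tree-width
$O(\sqrt{(g+1)N})$.
\item[(c)] \textup{(Bourgain--Yehudayoff \cite{BY})} There are constants $d$ and
$\eta>0$ such that, for every large $N$, there are strictly increasing partial maps
$\psi_1,\dots,\psi_d$ from $\{1,\dots,N\}$ to itself with
$|\bigcup_j\psi_j(A)|\ge(1+\eta)|A|$ whenever $|A|\le N/2$.
\end{enumerate}
\end{thm}

In the next lemma, whose argument is that of \cite{DEW}, exactly two strands pass
through each crossing.

\begin{lem}\label{lem:cross}
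A graph with $N$ vertices drawn with $\chi$ crossings on a sphere with $g\ge0$
crosscaps has tree-width $O(\sqrt{(g+1)(N+\chi)})$.
\end{lem}

\begin{proof}
Turn the crossings into vertices, and assign each edge to one of its ends. Let $B_v$
consist of $v$ and of the crossings on the edges assigned to $v$. Apply
Lemma~\ref{lem:model} with $c=2$, and then Theorem~\ref{thm:known}(b).
\end{proof}

\subsection{Results}

\begin{thm}\label{thm:main}
Let $\sigma$ be a pattern of length at least two. Then
\[
\tw_\sigma(n)=
\begin{cases}
\Theta(1)&\text{if $\sigma$ is symmetric to $12$ or $132$,}\\
\Theta(\sqrt n)&\text{if $\sigma$ is symmetric to $123$, $1342$, $2143$ or $2413$,}\\
\Theta(n^{2/3})&\text{if $\sigma$ is symmetric to $25314$,}\\
\Theta(n/\log n)&\text{if $\sigma$ is symmetric to $1432$,}\\
\Theta(n)&\text{in all other cases.}
\end{cases}
\]
\end{thm}

The \emph{essential set} of $\pi\in S_n$ is
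\[
\Ess(\pi)=\{(i,j):\ 1\le i,j<n,\ \ \pi(i)>j\ge\pi(i+1),\ \
\pi^{-1}(j)>i\ge\pi^{-1}(j+1)\}.
\]

\begin{thm}\label{thm:ess}
For every $\pi\in S_n$ we have $\tw(G_\pi)=O\bigl(\sqrt{n+|\Ess(\pi)|}\bigr)$.
\end{thm}

Combining Theorem~\ref{thm:main} with the counting algorithm of \cite{BKM}, we obtain
the following.

\begin{cor}\label{cor:alg}
The occurrences of $\pi\in S_k$ in an arbitrary permutation of length $N$ can be
counted in time $N^{O(\sqrt k)}$ if $\pi$ avoids one of $1342$, $2143$, $2413$, in
time $N^{O(k^{2/3})}$ if $\pi$ avoids $25314$, and in time $N^{O(k/\log k)}$ if
$\pi$ avoids $1432$.
\end{cor}

By the lower bound in \cite{JOP3}, the exponent $O(\sqrt k)$ cannot be replaced by
$o(\sqrt k)$ unless the Exponential Time Hypothesis fails.

\section{The essential set and the patterns \texorpdfstring{$2143$ and $2413$}{2143 and 2413}}
\label{sec:ess}

The \emph{natural drawing} of $G_\pi$ represents each edge by a straight segment. The
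interior of $V_i$ lies in the strip $i<x<i+1$, and the interior of $H_j$ lies in the
strip $j<y<j+1$. Hence no edge passes through a point of $\pi$, no two edges $V_i$
cross, and no two edges $H_j$ cross. If $V_i$ and $H_j$ overlap in a segment, then
they have slope $\pm1$ and are the same edge.

\begin{defn}
A pair $(i,j)$ is a \emph{junction} of $\pi$ if exactly one of $\pi(i),\pi(i+1)$ is
at most $j$, and exactly one of $\pi^{-1}(j),\pi^{-1}(j+1)$ is at most $i$. Its
\emph{type} is $(\varepsilon,\delta)$, where $\varepsilon$ is the sign of
$\pi(i+1)-\pi(i)$ and $\delta$ is the sign of $\pi^{-1}(j+1)-\pi^{-1}(j)$. We denote
by $J(\varepsilon,\delta)$ the number of junctions of this type.
\end{defn}

\begin{lem}\label{lem:junction}
For each type $(\varepsilon,\delta)$, the natural drawing of $G_\pi$ has at most
$4J(\varepsilon,\delta)+4n$ crossings.
\end{lem}

\begin{proof}
A crossing of $V_i$ and $H_j$ lies in the square $(i,i+1)\times(j,j+1)$, so $(i,j)$
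is a junction. Fix $j$, and hence $\delta$. The indices $i$ such that $(i,j)$ is a
junction are those in a certain interval at which the truth value of $\pi(i)\le j$
changes. Their signs $\varepsilon$ therefore alternate. Summing over $j$ we get
$|J(+,\delta)-J(-,\delta)|\le n$, and symmetrically
$|J(\varepsilon,+)-J(\varepsilon,-)|\le n$. Thus the numbers of junctions of the
other three types exceed $J(\varepsilon,\delta)$ by at most $n$, $n$ and $2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ess}]
The essential set is the set of junctions of type $(-,-)$. Apply
Lemmas~\ref{lem:junction} and~\ref{lem:cross}.
\end{proof}

\begin{prop}\label{prop:2143}
Both $\tw_{2143}(n)$ and $\tw_{2413}(n)$ are $O(\sqrt n)$.
\end{prop}

\begin{proof}
Let $(i,j)$ be a junction. If $V_i$ and $H_j$ have a common end, then $j$ is the
smaller of $\pi(i),\pi(i+1)$, or $j+1$ is the larger. There are at most $2n$ such
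junctions. In any other junction the four ends form $2143$ if the type is $(+,+)$,
and $2413$ if the type is $(-,+)$. So $J(+,+)\le2n$ on $S_n(2143)$ and $J(-,+)\le2n$
on $S_n(2413)$, and Lemmas~\ref{lem:junction} and~\ref{lem:cross} apply.
\end{proof}

\section{Staircases and spirals}\label{sec:tracks}

\subsection{Riffles}

By a \emph{riffle} we mean a permutation with at most one descent, or the inverse of
such a permutation.

\begin{lem}\label{lem:riffle}
There are constants $r_0$ and $c_0>0$ such that, for every large $m$, some product
$\tau\in S_m$ of $r_0$ riffles satisfies $\tw(G_\tau)\ge c_0m$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:known}(c) with $N=\lfloor m/(d+1)\rfloor$, and let $\psi_0$ be
the identity. Let $E$ be the graph on $\{1,\dots,N\}$ in which $i$ is joined to every
$\psi_j(i)$. Take $X$ as in Theorem~\ref{thm:known}(a), with $Z$ the whole vertex
set. If $|X|\le N/4$, then some union $A$ of components of $E-X$ has size between
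$N/4$ and $N/2$, and $|X|\ge\eta|A|$. Hence $\tw(E)=\Omega(N)$.

Take one point $(i,\psi_j(i))$ for each pair $(i,j)$, $j\ge0$, for which it is
defined, and perturb these points slightly to obtain a permutation $\tau'$. Let $B_i$
consist of the points that had one of their coordinates equal to $i$. It is the union
of two paths of $G_{\tau'}$, which share the point $(i,\psi_0(i))$.
Lemma~\ref{lem:model} with $c=2$ gives $\tw(G_{\tau'})=\Omega(N)$. Let
$\tau=\tau'\oplus\id\in S_m$.

Fix $q$ with $2^q\ge d+1$, and partition $\tau$ into $2^q$ increasing subsequences,
some of them possibly empty. Let $\alpha$ list the positions of the first
subsequence, then those of the second, and so on. Both $\alpha$ and $\tau\alpha$ are
concatenations of $2^q$ increasing words, and $\tau=(\tau\alpha)\alpha^{-1}$.

It remains to write such a concatenation $\gamma=R_1\cdots R_{2h}$, where $2h=2^q$,
as a product of $q$ riffles. Let $\gamma'$ be the concatenation of the $h$ words
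obtained by sorting $R_i\cup R_{i+h}$. Then $\gamma$ consists of a subsequence of
$\gamma'$ followed by the complementary subsequence. So $\gamma=\gamma'\rho$, where
$\rho$ has at most one descent, and we conclude by induction on $q$.
\end{proof}

\subsection{Tracks}

\begin{defn}
A \emph{track} is a sequence of cells $K_i=\Lambda_{i-1}\cap\Lambda_i$,
$1\le i\le r$, where $\Lambda_0,\dots,\Lambda_r$ are distinct lines of a grid,
alternately rows and columns. Each cell is assigned a class of permutations. A
permutation is \emph{drawn on the track} if its points can be placed in these cells
so that the pattern in each cell belongs to its class.
\end{defn}

Choose a pattern $\rho_i\in S_m$ in the class of each $K_i$. Their \emph{standard
filling} is the permutation of length $rm$ obtained by ordering the $2m$ points of
each line $\Lambda_i$, $0<i<r$, alternately from $K_i$ and from $K_{i+1}$. In this
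order the $h$-th points of the two cells are consecutive, hence adjacent in the
incidence graph; we call them a \emph{pair}.

The edges of the pairs form $m$ disjoint paths, the \emph{wires}, each with one point
in every cell. Put $\tau_i=\rho_i$ if $\Lambda_{i-1}$ is a column, and
$\tau_i=\rho_i^{-1}$ otherwise. The wire of rank $h$ in $\Lambda_{i-1}$ has rank
$\tau_i(h)$ in $\Lambda_i$. Contracting the wires, we see that the graph of the
standard filling has $G_{\tau_r\cdots\tau_1}$ as a minor.

\begin{lem}\label{lem:track}
Consider an infinite track whose classes repeat with period four. Suppose that every
permutation drawn on a finite part of it avoids $\sigma$.
\begin{enumerate}
\item[(a)] If all the cells are monotone, then $\tw_\sigma(n)=\Omega(\sqrt n)$.
\item[(b)] Suppose that each period consists of three monotone cells and one cell of
class $\Av(\beta)$, with $\beta\in S_3$. If $\beta$ is not monotone, or if
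$\beta=123$ and the other three cells are decreasing, then $\tw_\sigma(n)=\Omega(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $r=2m$ and contract the pairs of the lines $\Lambda_i$ with $i$ odd. Each
$\tau_i$ is $\id$ or $w$, so the resulting graph contains an $m\times m$ grid, which
has tree-width $m$.

(b) The possible products $\tau_4\tau_3\tau_2\tau_1$ form a set $P=S_m(\beta')$ with
$\beta'$ symmetric to $\beta$. In the second case $\beta'=321$, so $P$ contains every
riffle.

In the first case $P$ contains $\id$ and $w$. Multiplying by $w$ on either side, we
find that $P^3\supseteq S_m(213)$. A permutation with one descent has the form
$\gamma\cdot(\id\oplus w)$, where $\gamma$ is obtained by reversing its second run.
Both factors increase and then decrease, so they avoid $213$, and so do their
inverses. Hence $P^6$ contains every riffle.

In both cases the permutation $\tau$ of Lemma~\ref{lem:riffle} belongs to $P^{6r_0}$.
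Therefore $\tw_\sigma(24r_0m)\ge c_0m$.
\end{proof}

We use the following two tracks.
\[
\begin{array}{ccccc}
L_1&U_1&&&\\
&L_2&U_2&&\\
&&L_3&U_3&\\
&&&\ddots&\ddots
\end{array}
\qquad\qquad
\begin{array}{cccccc}
D_2&&&&&C_2\\
&D_1&&&C_1&\\
&&&\cdot&&\\
&&A_1&&B_1&\\
&A_2&&&&B_2
\end{array}
\]
The \emph{staircase} is $L_1,U_1,L_2,U_2,\dots$, where $L_i$ and $U_i$ lie in the
$i$-th row from the top, in columns $i$ and $i+1$. The cells $L_i$ are decreasing.

The \emph{spiral} is $A_1,B_1,C_1,D_1,A_2,\dots$, where in Cartesian coordinates
\[
A_i=(-i,-i),\qquad B_i=(i,-i),\qquad C_i=(i,i),\qquad D_i=(-i-1,i).
\]
The cells $A_i$ and $C_i$ are increasing, and the cells $D_i$ are decreasing.

\begin{lem}\label{lem:spiral}
Let $\pi$ be drawn on the spiral, with arbitrary patterns in the cells $B_i$. In
every occurrence of $2143$ or $2413$ in $\pi$, the points corresponding to $1$ and to
$3$ lie in the same cell $B_i$.
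\end{lem}

\begin{proof}
Let $p_k$ be the point corresponding to $k$.

Consider first $2143$. The points of the $A$- and $C$-cells form an increasing
sequence, so each of $\{p_2,p_1\}$ and $\{p_4,p_3\}$ has a point in a $B$- or
$D$-cell. An increasing pair of such points must lie in a single $B$-cell. Moreover,
any point south-east of a point of a $B$-cell is in a $B$-cell. Hence $p_1$ and $p_3$
are in $B$-cells and, as they form an increasing pair, in the same one.

For $2413$, consider the last cell of the track that meets the occurrence.
\begin{itemize}
\item If it is $A_i$, it contains the lowest point $p_1$. The points $p_2,p_4$ are
north-west of $p_1$, so they can only lie in $D_{i-1}$. This is impossible, since
they increase.
\item If it is $D_i$, it contains the leftmost point $p_2$. The points $p_4,p_3$ are
north-east of $p_2$, so they lie in $C_i$. This is impossible, since they decrease.
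\item If it is $C_i$, it contains the highest point $p_4$. The points $p_1,p_3$ are
south-east of $p_4$, so they lie in $B_i$.
\item If it is $B_i$, it contains the rightmost point $p_3$, and
$p_2,p_1\in A_i\cup B_i$. These two points decrease, so $p_1\in B_i$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:lower}
We have $\tw_\sigma(n)=\Omega(\sqrt n)$ for $\sigma\in\{123,2143,2413\}$, and
$\tw_\sigma(n)=\Omega(n)$ for
\[
\sigma\in\{1234,\ 1243,\ 1324,\ 14523,\ 21543,\ 25143,\ 35142\}.
\]
\end{prop}

\begin{proof}
In each case we give a track to which Lemma~\ref{lem:track} applies.

On the staircase, a point of an $L$-cell has no point to its south-west. So, in an
occurrence of $1\oplus\beta$, the points of $\beta$ lie in the $U$-cells, which form
a skew sum. If $\beta$ is skew indecomposable, they lie in a single $U$-cell. In
particular, $123$ is avoided when all the $U_i$ are decreasing.

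Now let $U_i$ be decreasing for $i$ odd, and of class $\Av(\beta)$ for $i$ even. The
choices $\beta=123,132,213$ avoid $1234,1243,1324$, respectively. The choice
$\beta=231$ avoids $14523$. Indeed, in an occurrence the entries $4,5$ would lie in a
cell $U_i$ and the entries $2,3$ in a cell $U_j$, with $i\le j$ both even. The entry
$1$ lies in one of the first $i+1$ columns, hence in one of the first $i+1$ rows, so
$j\le i+1$. Thus $i=j$ and $U_i$ contains $231$, a contradiction.

By Lemma~\ref{lem:spiral}, the spiral with decreasing $B$-cells avoids $2143$ and
$2413$. Finally, give the $B$-cells the class $\Av(132)$. In an occurrence of $21543$
or $25143$, two applications of Lemma~\ref{lem:spiral} place the entries $1,4,3$ in
one $B$-cell. In an occurrence of $35142$, the lemma places $1$ and $4$ in one
$B$-cell; the entry $2$ is south-east of $4$ and above $1$, so it lies in the same
cell. In all three cases a $B$-cell contains $132$, a contradiction.
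\end{proof}

\section{Matchings and permutations avoiding \texorpdfstring{$1342$}{1342}}\label{sec:1342}

A \emph{matching} $M$ is a partition of $\{1,\dots,2n\}$ into $n$ \emph{arcs} of size
two. The smaller element of an arc is its \emph{opener} and the larger is its
\emph{closer}. We describe configurations of arcs by words; thus $abcabc$ denotes
three pairwise crossing arcs, called a \emph{$3$-crossing}. Let $\Gamma_M$ be the
graph formed by the path $1,2,\dots,2n$ and the arcs.

Number the closers from left to right and the openers from right to left. Let
$\pi_M(i)$ be the number of the opener matched with the $i$-th closer. The next lemma
is a form of the usual correspondence between permutations, rook placements and
matchings \cite{BWX,BE}.

\begin{lem}\label{lem:match}
The following hold.
\begin{enumerate}
\item[(a)] $\tw(G_{\pi_M})+1\le2(\tw(\Gamma_M)+1)$ for every matching $M$.
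\item[(b)] If $M$ has no $3$-crossing, then $\pi_M$ avoids $1432$.
\item[(c)] Every permutation avoiding $1432$ (respectively $1342$) equals $\pi_M$ for
some $M$ without $abcabc$ (respectively $abcbac$).
\end{enumerate}
\end{lem}

\begin{proof}
(a) Assign to each arc the interval that starts at its opener and stops just before
the next opener, together with the interval that starts at its closer and stops just
before the next closer. When there is no next one, the interval stops at $2n$. Apply
Lemma~\ref{lem:model}.

(b) The arcs of an occurrence of $1432$ form the word $abcddabc$.

(c) Let $m_i=\min\{\pi(1),\dots,\pi(i)\}$. Shuffle the openers $o_n,\dots,o_1$ with
the closers $c_1,\dots,c_n$ so that $o_v$ precedes $c_i$ exactly when $v\ge m_i$, and
match $o_{\pi(i)}$ with $c_i$. Then $\pi_M=\pi$. The configurations $abcabc$ and
$abcbac$ give occurrences of $321$ and $231$ whose values are all at least $m_i$,
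where $i$ is their first position. Since $\pi(i)$ is not the least of the three
values, the value $m_i$ occurs before position $i$. It extends the occurrence to
$1432$ or $1342$, respectively.
\end{proof}

\begin{ex}
For $\pi=1342$ we have $m_i=1$ for all $i$, so all the openers precede all the
closers. The matching in part (c) is $abcddbac$, which contains $abcbac$.
\end{ex}

\begin{prop}\label{prop:1342}
We have $\tw_{1342}(n)=O(\sqrt n)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:match}, it suffices to bound $\tw(\Gamma_M)$ when $M$ has no
$abcbac$. We will replace the path of $\Gamma_M$ by a tree, obtaining a planar graph.

\emph{Runs.} Scan $t=1,\dots,2n$, keeping the list of open arcs in the order of their
closers. Divide this list into maximal \emph{runs} along which the openers increase,
and let $(a_1,\dots,a_\ell)$ be the first run. If $t$ is a closer, then $a_1$ is
removed. If $t$ opens an arc $c$, then the arcs that precede $c$ in the list have
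increasing openers, since otherwise we would find $abcbac$. So, for some
$0\le j\le\ell$, the first run is replaced by the runs
\[
(a_1,\dots,a_j,c)\qquad\text{and}\qquad(a_{j+1},\dots,a_\ell).
\]
Empty runs are discarded, and the other runs are unchanged. The \emph{owner} of a run
is the last $t$ at which it was created or changed.

\emph{The tree.} Let the parent of $t>1$ be the owner of the first run just before
$t$ is scanned, or $t-1$ if no arc is open. This defines a tree $T$, rooted at $1$,
in which every vertex has at most two children. By induction, after $t$ is scanned
the owners of the runs, from the last run to the first, occur in weak order along the
path from the root to $t$. Hence the parent of $t+1$ is $t$ or an ancestor of $t$,
that is, $1,\dots,2n$ is a preorder of $T$.

Let $B_t$ be the path of $T$ from $t$ to the parent of $t+1$, with $B_{2n}=\{2n\}$. A
vertex $v$ lies in $B_t$ only if $t=v$ or $t$ is the last vertex of the subtree of a
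child of $v$. By Lemma~\ref{lem:model} with $c=3$ and Theorem~\ref{thm:known}(b), it
remains to prove that $T\cup M$ is planar.

\emph{Planarity.} We draw $T\cup M$ during the scan. For each run $(a_1,\dots,a_\ell)$
we keep a disc with empty interior, these discs being disjoint. The drawing meets the
boundary of the disc in $\ell+1$ points. In cyclic order, they are the loose end of a
half-edge $e$ issuing from the owner, and the loose ends of $a_1,\dots,a_\ell$. To
scan $t$, place it in the disc of the first run and extend $e$ to $t$.

If $t$ is a closer, extend $a_1$ to $t$ as well. The ends of $e$ and $a_1$ are
consecutive, so the ends of $a_2,\dots,a_\ell$ lie in one of the two resulting parts
of the disc. If $\ell>1$, start a new half-edge from $t$ into that part.

If $t$ opens $c$, cut the disc along $e$ and along a curve from $t$ to the boundary,
so that $a_1,\dots,a_j$ lie in one part and $a_{j+1},\dots,a_\ell$ in the other.
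Start $c$ and a new half-edge $e'$ from $t$ into the first part, in the cyclic order
$e',a_1,\dots,a_j,c$. If $j<\ell$, start another half-edge from $t$ into the second
part.

In both cases, shrinking the parts slightly gives the discs of the new runs. Finally,
if no arc is open, draw $t$ as a pendant vertex at $t-1$ (an isolated vertex if
$t=1$), and lead its arc and a half-edge to a small empty disc.
\end{proof}

\section{Permutations avoiding \texorpdfstring{$1432$}{1432}}\label{sec:1432}

\subsection{The upper bound}

Let $M$ be a matching with $n$ arcs and no $3$-crossing. Place $1,\dots,2n$ on a
circle and draw the arcs as straight chords. No three chords are concurrent, and they
divide the disc into convex \emph{regions}. A region is \emph{outer} if it touches
the circle, and \emph{inner} otherwise. An inner region $f$ is a polygon with
$d(f)\ge4$ sides, because a triangle would give a $3$-crossing.

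Let $Q$ be the dual graph, which has a vertex for each region and an edge for each
common side. It is a simple bipartite plane graph; graphs of this kind are known as
squaregraphs \cite{BCE}. Its bounded faces are quadrilaterals, one for each crossing.
The boundary of its unbounded face has length $2n$ and visits exactly the outer
regions. Let $\delta(f)$ be the distance in $Q$ from $f$ to the set of outer regions.
The following estimate is a curvature count of the type used in small cancellation
theory \cite[Chapter~V]{LS}.

\begin{lem}\label{lem:curv}
We have $\sum_f(d(f)-4)\,\delta(f)\le2n$, where $f$ runs over the inner regions.
\end{lem}

\begin{proof}
Let $Q_0=Q$, and obtain $Q_{j+1}$ from $Q_j$ by deleting the vertices on its
unbounded face. Thus the vertices of $Q_1$ are the inner regions. Let $v_j,e_j,c_j$
be the numbers of vertices, edges and components of $Q_j$. Let $p_j$ be the total
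length of the boundary of its unbounded face, and let $o_j\le p_j$ be the number of
distinct edges on that boundary. Every bounded face has length at least four, so
Euler's formula gives
\[
e_j\le 2v_j-2c_j-p_j/2 .
\]
The boundary of the unbounded face has at most $c_j$ components, so
$v_j-v_{j+1}\le o_j+c_j$.

The vertices already deleted lie in the unbounded face of $Q_j$. Hence a vertex $f$
of $Q_{j+1}$ has all its $d(f)$ neighbours in $Q_j$. The edges at such vertices are
not on the unbounded face, and therefore
$\sum_{f\in Q_{j+1}}d(f)-e_{j+1}\le e_j-o_j$. Combining these inequalities,
\begin{align*}
\sum_{f\in Q_{j+1}}(d(f)-4)
&\le 2(v_j-v_{j+1})-2c_j-o_j-\frac{p_j+p_{j+1}}2\\
&\le o_j-\frac{p_j+p_{j+1}}2\ \le\ \frac{p_j-p_{j+1}}2 .
\end{align*}
Let $\lambda(f)$ be the largest $j$ with $f\in Q_j$. Summing over $j$ gives
$\sum_f(d(f)-4)\lambda(f)\le p_0/2=n$.

If $\lambda(f)=j\ge1$, then $f$ is on the unbounded face of $Q_j$, so one of the
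quadrilaterals around $f$ has a vertex outside $Q_j$. By induction,
$\delta(f)\le2\lambda(f)$.
\end{proof}

\begin{prop}\label{prop:1432up}
If $M$ has $n$ arcs and no $3$-crossing, then $\tw(\Gamma_M)=O(n/\log n)$. Hence
$\tw_{1432}(n)=O(n/\log n)$.
\end{prop}

\begin{proof}
Let $F$ be the set of inner regions with an odd number of sides. By
Lemma~\ref{lem:curv}, $\sum_{f\in F}\delta(f)\le2n$.

\emph{Slits.} For each $f\in F$ choose a simple curve $\gamma_f$, called a slit, from
the interior of $f$ to the circle. We require that it avoid the crossings and the
ends of the chords, and that it cross chords transversally $\delta(f)$ times. The
slits can be taken pairwise disjoint: run them side by side along a breadth-first
forest of $Q$ rooted at the outer regions. They cut the chords into \emph{pieces}.

\emph{A colouring.} We claim that the pieces can be coloured with two colours so that
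crossing pieces have different colours, and so do consecutive pieces of a chord.

Let $A$ be the plane graph whose vertices are the crossings and whose edges are the
segments between consecutive crossings. Its bounded faces are the inner regions. At
each crossing there are two ways to colour the two chords, and each edge of $A$
imposes one linear equation over $\mathbb F_2$ on the choices at its ends. The
boundaries of the bounded faces generate the cycle space, so it suffices to check
consistency around each inner region $f$. Along its boundary, the colour has to
change at each of the $d(f)$ corners and at each intersection with a slit. The slit
$\gamma_h$ meets this boundary an odd number of times exactly when $h=f$. So the
total number of changes is even. The remaining pieces are coloured by alternating
along the chords, and the claim follows.

\emph{A surface.} Glue two copies of the disc along the circle to form a sphere. Draw
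the path of $\Gamma_M$ on the equator, and the pieces of each colour in their own
copy. There are no crossings. The two copies of $\gamma_f$ form a simple arc; cut the
sphere open along it, creating a hole.

A chord that meets $\gamma_f$ arrives at one bank of the slit in one copy, and
continues from the other bank in the other copy. These two points are antipodal on
the boundary of the hole, and so are the two points at which the equator meets that
boundary. Thus $\Gamma_M$ is drawn without crossings, except that at most
$\delta(f)+1\le2\delta(f)$ strands jump between antipodal points of the hole of $f$.

Fix a number $\ell$. If $\delta(f)>\ell$, identify the antipodal points of the hole,
creating a crosscap. Otherwise fill the hole with a disc and complete the strands
inside it, with at most $2\delta(f)^2$ crossings. Put
\[
W(\ell)=\sum_{f\in F}\min\{\ell,\ \delta(f)^2/\ell\}.
\]
We have created at most $W(\ell)/\ell$ crosscaps and $2\ell W(\ell)$ crossings, so
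Lemma~\ref{lem:cross} gives
\begin{equation}\label{eq:W}
\tw(\Gamma_M)^2=O\bigl(W(\ell)^2+nW(\ell)/\ell+\ell W(\ell)+n\bigr).
\end{equation}

\emph{The choice of $\ell$.} As $\ell$ ranges over the powers of two, the terms
$\min\{\ell,\delta(f)^2/\ell\}$ add up to at most $4\delta(f)$. So the numbers
$W(\ell)$ add up to at most $8n$. Hence some power of two $\ell$ between $n^{1/4}$
and $n^{1/2}$ has $W(\ell)=O(n/\log n)$, and \eqref{eq:W} proves the first assertion.
The second follows from Lemma~\ref{lem:match}.
\end{proof}

\subsection{The lower bound}

A permutation is \emph{layered} if it is a direct sum of decreasing permutations.

\begin{prop}\label{prop:1432low}
We have $\tw_{1432}(n)=\Omega(n/\log n)$.
\end{prop}

\begin{proof}
A permutation in $S_m$ with one descent is the rearrangement that stably sorts a
binary word. Merge sort performs it in $\lceil\log m\rceil$ rounds, each of which
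exchanges some disjoint pairs of adjacent factors. To exchange two factors one may
reverse each of them and then reverse their union. So each round is a product of two
layered permutations. Layered permutations are involutions, hence inverses are
covered as well. It follows that the permutation $\tau$ of Lemma~\ref{lem:riffle} is
a product of $R=O(\log m)$ layered permutations, and we may take $R$ odd. Conjugation
by $w$ preserves the set of layered permutations, so we can write
\[
\tau=w\lambda_Rw\lambda_{R-1}\cdots w\lambda_1w
\qquad\text{with every $\lambda_t$ layered.}
\]

We define a matching $M$ on a word $Z_0Z_1\cdots Z_{R+1}$ with openers
$\mathtt O,\mathtt o$ and closers $\mathtt C,\mathtt c$. Let $Z_0=\mathtt O^m$ and
$Z_{R+1}=\mathtt C^m$. For $1\le t\le R$, the word $Z_t$ has one \emph{block}
\[
(\mathtt{Co})^s(\mathtt{cO})^s
\]
for each layer of $\lambda_t$, where $s$ is the length of the layer. Match the lower
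case letters of each block by nested arcs, which we call \emph{local}. Match the
letters $\mathtt O$ of $Z_t$ with the letters $\mathtt C$ of $Z_{t+1}$ by a family
$N_t$ of nested arcs.

No two local arcs cross, and arcs of $N_t$ and $N_{t'}$ can cross only if
$|t-t'|=1$. So a $3$-crossing would consist of an arc of $N_{t-1}$, an arc of $N_t$,
and a local arc whose block contains an end of each. Within a block every $\mathtt C$
precedes every $\mathtt O$, so the first two arcs would not cross. Hence $M$ has no
$3$-crossing.

Start from the $h$-th letter of $Z_0$, and alternately follow an arc and step to the
next letter. Such a route enters $Z_t$ at its $i$-th letter $\mathtt C$, for some
$i$, and leaves from its $\lambda_t(i)$-th letter $\mathtt O$. It therefore ends at
the $\tau(h)$-th letter of $Z_{R+1}$. These $m$ routes are disjoint.

Between every two consecutive letters insert a new arc with adjacent ends. The
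resulting matching $M'$ has $O(m\log m)$ arcs and no $3$-crossing, so $\pi_{M'}$
avoids $1432$. In $G_{\pi_{M'}}$, each new arc is adjacent to the arcs of the two
letters that it separates. Contracting the routes, and using the new arcs inside
$Z_0$ and $Z_{R+1}$ as edges, we obtain $G_\tau$ as a minor. So the tree-width is at
least $c_0m$.
\end{proof}

\section{Permutations avoiding \texorpdfstring{$25314$}{25314}}\label{sec:25314}

\subsection{The upper bound}

Fix $\pi\in S_n(25314)$. A point $p$ divides the other points into four quadrants
$\SW(p)$, $\SE(p)$, $\NE(p)$, $\NW(p)$. Define a directed graph $\mathcal D_p$ as
follows: for $a\in\SW(p)$, $d\in\SE(p)$, $c\in\NE(p)$ and $b\in\NW(p)$, put
\[
a\to d\ \text{ if } y_d<y_a,\qquad d\to c\ \text{ if } x_c>x_d,\qquad
c\to b\ \text{ if } y_b>y_c,\qquad b\to a\ \text{ if } x_a<x_b .
\]
This graph is acyclic. Indeed, given a directed cycle, take its leftmost vertex $a$
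in $\SW(p)$, its lowest vertex $d$ in $\SE(p)$, its rightmost vertex $c$ in $\NE(p)$
and its highest vertex $b$ in $\NW(p)$. Then $a\to d\to c\to b\to a$, and
$a,b,p,d,c$ is an occurrence of $25314$.

Let $t(p)$ be the largest number of vertices of a directed path in $\mathcal D_p$.
Let $t_X(p)$ be the same maximum over the paths that start in the quadrant $X$, with
$t_X(p)=0$ if this quadrant is empty. Paths visit the quadrants in counterclockwise
order, so
\begin{equation}\label{eq:t}
t_X(p)\le t(p)\le t_X(p)+3 .
\end{equation}
Both the pattern $25314$ and the definition of $\mathcal D_p$ are invariant under a
quarter turn.

\begin{lem}\label{lem:lip}
If $pq$ is an edge of $G_\pi$, then $t(q)\ge t(p)-7$.
\end{lem}

\begin{proof}
After a rotation we may assume that $|x_p-x_q|=1$ and $y_q>y_p$. We may also assume
that $t(p)\ge8$. Discard at most three initial vertices of a longest path of
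$\mathcal D_p$, so that it begins with
\[
c\to b\to a\to d\to c',\qquad c\in\NE(p).
\]
Acyclicity excludes the arcs $c'\to b$ and $d\to c$. Hence $y_c<y_b<y_{c'}$ and
$x_p<x_c<x_d<x_{c'}$, and in particular $c'\ne q$. In the same way, the vertices of
the path that are above $p$ have increasing heights.

Suppose that $y_{c'}<y_q$. Then $c\ne q$, so $x_q<x_c$. Also $x_a<x_b<x_p$ gives
$x_a<x_q$. Thus $a,q,c,d,c'$ is an occurrence of $25314$, a contradiction. Therefore,
from $c'$ onwards, every vertex of the path is above $q$ or below $p$. Such a vertex
lies in the same quadrant for $q$ as for $p$, so this part of the path is a path of
$\mathcal D_q$.
\end{proof}

Let $X^+$ be the quadrant that follows $X$ counterclockwise. A \emph{face} of a
drawing is a component of its complement in the plane.

\begin{lem}\label{lem:step}
If $t_X(p)=0$, then $p$ lies on the unbounded face of the natural drawing. Otherwise
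$p$ shares a face with a point $p'$, possibly equal to $p$, such that
$t_{X^+}(p')<t_X(p)$.
\end{lem}

\begin{proof}
By rotation we may take $X=\NW$, so that $X^+=\SW$. If $\NW(p)$ is empty, then the
horizontal ray going left from $p$ meets the drawing only at $p$.

Otherwise, let $b$ be the rightmost point of $\NW(p)$. Let $a$ be the highest point
of $\SW(p)$ to the left of $b$; if there is none, put $y_a=0$. Let $p'$ be the
leftmost point with $y_a<y_{p'}\le y_p$. Then $x_b<x_{p'}\le x_p$.

Go horizontally from $p$ to $(x_{p'},y_p)$, and then vertically to $p'$. The points
with abscissa in $[x_{p'},x_p)$ are below $p$, by the choice of $b$. The points with
ordinate in $(y_{p'},y_p]$ are to the right of $p'$, by the choice of $p'$. Hence
this curve meets the drawing only at its ends, and $p,p'$ share a face.

Every point of $\SW(p')$ has height at most $y_a$. If $a$ does not exist, this gives
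$t_{\SW}(p')=0$ and we are done. Otherwise $a$ is the highest point of $\SW(p')$, so
some path of $\mathcal D_{p'}$ with $t_{\SW}(p')$ vertices starts at $a$. We claim
that each of its vertices lies in the same quadrant for $p$ as for $p'$. We may
assume that $p'\ne p$.
\begin{itemize}
\item Clearly $\SW(p')\subseteq\SW(p)$, and $\NW(p')\subseteq\NW(p)$ by the choice of
$p'$.
\item A vertex $d\in\SE(p')$ of the path is lower than its predecessor, so
$y_d<y_a$. If $x_d<x_p$, then $a,b,p',d,p$ forms $25314$. Hence $d\in\SE(p)$.
\item A vertex $c\in\NE(p')$ of the path is to the right of its predecessor $d$,
hence of $p$. If $y_c<y_p$, then $a,b,p',d,c$ forms $25314$. Hence $c\in\NE(p)$.
\end{itemize}
So the path is also a path of $\mathcal D_p$, where it can be preceded by $b$.
\end{proof}

\begin{lem}\label{lem:shallow}
Let $G$ be a graph with at most $n$ vertices and maximum degree at most four, drawn
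in the plane with straight edges. Suppose that its edges can be divided into two
classes, neither of which contains two crossing edges. Suppose also that each vertex
is joined to the unbounded face by a curve that meets the drawing only in vertices,
and in at most $R$ of them. Then $\tw(G)=O(\sqrt{nR}+R)$.
\end{lem}

\begin{proof}
We may ignore isolated vertices. Put a node in each face and join it, inside the
face, to the vertices of $G$ on its boundary. Let $T$ be a breadth-first tree of this
plane graph, rooted at the node of the unbounded face. It contains all the vertices
of $G$, with at most $R$ of them on any path from the root.

A thin neighbourhood of $T$ is a disc whose boundary meets each edge of $G$ twice,
once near each end. Call these intersections \emph{marks}; there are at most $4n$ of
them. On the sphere the complement of this disc is again a disc, in which the edges
of each class are disjoint chords. Hence the cycle through the marks, together with
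all the chords, is a planar graph: draw one class on each side of the cycle.

Order the marks along the cycle, starting at the root. The \emph{span} of a vertex
$v$ is the interval from the first to the last of the marks near $v$. It contains
only marks near $v$ or near its descendants in $T$. So each mark lies in at most $R$
spans.

Contract consecutive blocks of $R$ marks, the last block being possibly smaller. We
obtain a planar graph with at most $4n/R+1$ vertices. Let $B_v$ be the set of blocks
that meet the span of $v$. A span that meets a block either begins in it or contains
its first mark, so each block lies in at most $2R$ sets $B_v$. By
Lemma~\ref{lem:model} and Theorem~\ref{thm:known}(b), $\tw(G)=O(R\sqrt{n/R+1})$.
\end{proof}

\begin{prop}\label{prop:25314up}
We have $\tw_{25314}(n)=O(n^{2/3})$.
\end{prop}

\begin{proof}
We delete equally spaced layers, as in Baker's method \cite{Ba}. Let
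$k=\lceil n^{1/3}\rceil$ and $R=7k$. Divide the residues modulo $R$ into $k$ groups
of seven consecutive residues. For one of these groups, at most $n/k$ points $p$ have
$t(p)$ in it; delete them. By Lemma~\ref{lem:lip}, on each component $G$ of the
remaining graph the values of $t$ differ by less than $R$.

Let $p_0$ be a vertex of $G$. Applying Lemma~\ref{lem:step} repeatedly, we obtain a
finite sequence $p_0,p_1,\dots$ that ends on the unbounded face, in which consecutive
points share a face. By \eqref{eq:t}, $t(p_m)\le t(p_0)+3-m$. So $p_m$ can belong to
$G$ only if $m<R+3$. Thus Lemma~\ref{lem:shallow} applies to the natural drawing of
$G$, with $R+3$ in place of $R$, the two classes being the edges $V_i$ and the edges
$H_j$. Adding the deleted points to every bag, we get
\[
\tw(G_\pi)\le n/k+O(\sqrt{nR}+R)=O(n^{2/3}).\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:25314low}
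We have $\tw_{25314}(n)=\Omega(n^{2/3})$.
\end{prop}

\begin{proof}
\emph{The construction.} Let $s\ge2$. Take the standard filling of the first $2s$
cells of the staircase, all decreasing, with $s^2$ points in each cell, and reverse
it. We call the result the \emph{core}. It avoids $321$, and it has $s$ rows of $s^2$
pairs. Divide the $i$-th row from the bottom into $s$ \emph{groups}
$g_{i,1},\dots,g_{i,s}$ of $s$ consecutive pairs, numbered upwards. For fixed $j$,
the groups $g_{i,j}$ are traversed by the same $s$ wires; let $Y_j$ be the union of
these wires.

Place the core in the cell $(0,0)$ at the centre of the spiral. In the cell
$D_0=(-1,0)$ place a decreasing sequence of $s^2$ \emph{terminals} $z_{i,j}$, where
the value of $z_{i,j}$ is immediately above those of $g_{i,j}$. Extend this sequence
to the standard filling of the first $2s$ cells of the track
$D_0,A_1,B_1,C_1,D_1,\dots$, with decreasing $B$-cells. We obtain a permutation $\pi$
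of length $4s^3$.

\emph{Avoidance.} In an occurrence of $25314$, the entries $2,5,1,4$ form $2413$.
Since the $B$-cells are decreasing, the case analysis in the proof of
Lemma~\ref{lem:spiral} shows that these four entries lie in $D_0$ or in the core.
Hence so does the entry $3$. The entries $2$ and $5$ cannot both lie in $D_0$. So
$5,3,1$ lie in the core, which is impossible.

\emph{Tree-width.} Let $P_i$ be the union of the $s$ wires of the spiral that start
at $z_{i,1},\dots,z_{i,s}$. These wires have consecutive ranks in every line. So each
of the $s$ columns used by the spiral contains a path in $P_i$ that meets all of
them, and these $s$ paths are disjoint.

Let $X$ be a set of at most $s^2/100$ points. Call $z_{i,j}$ \emph{good} if
$|X\cap P_i|<s$, $|X\cap Y_j|<s$, and $X$ meets neither $g_{i,j}$ nor the wire
starting at $z_{i,j}$. Each of the three conditions fails for at most $s^2/100$
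terminals, so at least $0.97s^2$ terminals are good.

Two good terminals with the same $i$ are connected in $G_\pi-X$ through one of the
$s$ paths in $P_i$. Two good terminals with the same $j$ are connected through their
groups and one of the $s$ wires in $Y_j$. Some index $i$ has at least $0.97s$ good
terminals. Their component contains every good terminal that shares its index $j$
with one of them, hence at least $0.94s^2$ terminals. By
Theorem~\ref{thm:known}(a), $\tw(G_\pi)+1>s^2/100$.
\end{proof}

\section{Classification of the principal classes}\label{sec:class}

Let $\mathcal F$ be the set of patterns symmetric to $1234$, $1243$ or $1324$. These
are the patterns of length four with at most one inversion or at most one
non-inversion.

\begin{lem}\label{lem:five}
A pattern of length five that avoids every element of $\mathcal F$ is symmetric to
one of $14523$, $21543$, $25143$, $35142$, $25314$.
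\end{lem}

\begin{proof}
Suppose first that the pattern is a direct sum; skew sums are symmetric to these. If
it had three or more components, then one entry from each of three components,
together with any fourth entry, would have at most one inversion. So up to symmetry
it is $21\oplus\beta$ with $\beta\in S_3$, or $1\oplus\beta$ with $\beta\in S_4$.

In the first case $\beta$ is decreasing, since $2134$ is avoided, and we get $21543$.
In the second case $\beta$ avoids $123$, $132$ and $213$, so it is one of $4321$,
$3421$, $4231$, $4312$, $3412$. Only the last is not in $\mathcal F$, and we get
$14523$.

Any other pattern of length five is simple, or is obtained from $2413$ or $3142$ by
inflating one entry into two. The simple ones are symmetric to $35142$ or $25314$.
Rotations permute the four entries of $2413$ transitively, so the inflations are
symmetric to $23514$ or $32514$. The former contains $1243$, and the latter is
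symmetric to $25143$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Permutations avoiding $12$ or $132$ are separable, and separable permutations have
bounded tree-width \cite{AR}. If $\sigma$ contains $\sigma'$, then
$\tw_{\sigma'}(n)\le\tw_\sigma(n)$; in particular $\tw_{123}(n)\le\tw_{1342}(n)$. The
other sublinear cases thus follow from the propositions listed in
Table~\ref{tab:class}.

The remaining patterns of length four are those of $\mathcal F$. By
Proposition~\ref{prop:lower} and Lemma~\ref{lem:five}, the growth is linear for them,
and for every pattern of length five other than $25314$ and its reverse $41352$.

Finally, let $\sigma$ have length at least six. Writing $\mathtt a$ for an ascent and
$\mathtt d$ for a descent, the two exceptional patterns of length five have the words
$\mathtt{adda}$ and $\mathtt{daad}$. Neither word begins with the last three letters
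of one of them. So $\sigma(1)\cdots\sigma(5)$ and $\sigma(2)\cdots\sigma(6)$ cannot
both be exceptional, and $\tw_\sigma(n)=\Theta(n)$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
$\sigma$, up to symmetry & Order of $\tw_\sigma(n)$ & Upper bound & Lower bound\\
\hline
$12$, $132$ & $1$ & \cite{AR} & trivial\\
$2143$, $2413$ & $\sqrt n$ & Proposition~\ref{prop:2143} & Proposition~\ref{prop:lower}\\
$123$, $1342$ & $\sqrt n$ & Proposition~\ref{prop:1342} & Proposition~\ref{prop:lower}\\
$25314$ & $n^{2/3}$ & Proposition~\ref{prop:25314up} & Proposition~\ref{prop:25314low}\\
$1432$ & $n/\log n$ & Proposition~\ref{prop:1432up} & Proposition~\ref{prop:1432low}\\
all others & $n$ & trivial & Proposition~\ref{prop:lower}\\
\hline
\end{tabular}
\caption{The tree-width growth of the principal permutation classes.}
\label{tab:class}
\end{table}

\begin{thebibliography}{99}
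\small

\bibitem{AR} S.~Ahal and Y.~Rabinovich. On complexity of the subpattern problem.
\emph{SIAM J. Discrete Math.} 22 (2008).

\bibitem{BWX} J.~Backelin, J.~West and G.~Xin. Wilf-equivalence for singleton classes.
\emph{Adv. in Appl. Math.} 38 (2007).

\bibitem{Ba} B.~S. Baker. Approximation algorithms for NP-complete problems on planar
graphs. \emph{J. ACM} 41 (1994).

\bibitem{BCE} H.-J. Bandelt, V.~Chepoi and D.~Eppstein. Combinatorics and geometry of
finite and infinite squaregraphs. \emph{SIAM J. Discrete Math.} 24 (2010).

\bibitem{Be} B.~A. Berendsohn. \emph{Complexity of permutation pattern matching}.
Master's thesis, Freie Universit\"at Berlin, 2019.

\bibitem{BKM} B.~A. Berendsohn, L.~Kozma and D.~Marx. Finding and counting
permutations via CSPs. \emph{Algorithmica} 83 (2021).

\bibitem{BE} J.~Bloom and S.~Elizalde. Pattern avoidance in matchings and partitions.
\emph{Electron. J. Combin.} 20 (2013).

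\bibitem{BBL} P.~Bose, J.~F. Buss and A.~Lubiw. Pattern matching for permutations.
\emph{Inform. Process. Lett.} 65 (1998).

\bibitem{BY} J.~Bourgain and A.~Yehudayoff. Expansion in $\mathrm{SL}_2(\mathbb R)$
and monotone expanders. \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem{DEW} V.~Dujmovi\'c, D.~Eppstein and D.~R. Wood. Structure of graphs with
locally restricted crossings. \emph{SIAM J. Discrete Math.} 31 (2017).

\bibitem{DMW} V.~Dujmovi\'c, P.~Morin and D.~R. Wood. Layered separators in
minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B} 127
(2017).

\bibitem{DSW} V.~Dujmovi\'c, A.~Sidiropoulos and D.~R. Wood. Layouts of expander
graphs. \emph{Chicago J. Theoret. Comput. Sci.} (2016).

\bibitem{EL} K.~Eriksson and S.~Linusson. The size of Fulton's essential set.
\emph{Electron. J. Combin.} 2 (1995), R6.

\bibitem{Fu} W.~Fulton. Flags, Schubert polynomials, degeneracy loci, and
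determinantal formulas. \emph{Duke Math. J.} 65 (1992).

\bibitem{GV} S.~Guillemot and S.~Vialette. Pattern matching for 321-avoiding
permutations. In \emph{Proceedings of ISAAC 2009}.

\bibitem{JOP1} V.~Jel\'inek, M.~Opler and J.~Pek\'arek. A complexity dichotomy for
permutation pattern matching on grid classes. In \emph{Proceedings of MFCS 2020}.

\bibitem{JOP2} V.~Jel\'inek, M.~Opler and J.~Pek\'arek. Griddings of permutations and
hardness of pattern matching. In \emph{Proceedings of MFCS 2021}.

\bibitem{JOP3} V.~Jel\'inek, M.~Opler and J.~Pek\'arek. Long paths make
pattern-counting hard, and deep trees make it harder. In \emph{Proceedings of IPEC
2021}.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial Group Theory}.
Springer, 1977.

\bibitem{Op} M.~Opler. \emph{Structural and algorithmic properties of permutation
classes}. PhD thesis, Charles University, 2022.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. II. Algorithmic aspects of
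tree-width. \emph{J. Algorithms} 7 (1986).

\end{thebibliography}

\end{document}
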